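# Skolem's problem for tetration and the higher Knuth arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the functions built from $1$ and $x$ by addition, multiplication, exponentiation and tetration are well ordered by eventual domination. Their order type is $\varphi_2(0)$, the least solution of $\varepsilon_\alpha=\alpha$. With the first $k$ Knuth arrows the order type is $\varphi_k(0)$, and with all of them it is $\varphi_\omega(0)$.

## 1. Introduction

Knuth's arrows are defined by
$$a\uparrow^1n=a^n,\qquad a\uparrow^{k+1}0=1,\qquad a\uparrow^{k+1}(n+1)=a\uparrow^k(a\uparrow^{k+1}n).$$
Thus $\uparrow^2$ is tetration. Let $\mathcal H_k$ be the smallest class of functions on the positive integers that contains $1$ and the identity $x$ and is closed under $f+g$, $fg$ and $f\uparrow^jg$ for $1\le j\le k$. Put $\mathcal H=\bigcup_k\mathcal H_k$. We identify functions that agree eventually, and write $f<g$ if $f(n)<g(n)$ for all large $n$.

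The Veblen functions are $\varphi_0(\alpha)=\omega^\alpha$ and $\varphi_{k+1}$, which enumerates the fixed points of $\varphi_k$. So $\varphi_1(0)=\varepsilon_0$ and $\varphi_\omega(0)=\sup_k\varphi_k(0)$.

**Previous results.** Skolem [Sk] introduced $\mathcal H_1$. It is linearly ordered by Hardy [Ha] and well ordered by Ehrenfeucht [Eh]. Levitz [Le], van den Dries and Levitz [DL], and Berarducci and Mamino [BM] bounded its order type or those of its fragments. Weiermann [We] recently showed that the order type is $\varepsilon_0$. Alsulami and Jackson [AJ] extended the well-ordering to factorials and binomial coefficients. All these functions are bounded by finite exponential towers.

Skolem also posed the well-ordering problem for a class built with tetration. Barra and Gerhardy [BG] solved it for that class, in which powers and towers have base $x$, and gave the lower bound $\tau_0=\varphi_2(0)$ for its order type. (I describe [BG] from memory; no proof below depends on it.) To my knowledge the exact order type has remained open, and for arbitrary bases even comparability was unknown.

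**Theorem.** *Let $k\ge1$.*

**(A)** *$\mathcal H$ is well ordered, and $\mathcal H_k=\{f\in\mathcal H: f<2\uparrow^{k+1}x\}$.*

**(B)** *$\mathcal H_k$ has order type $\varphi_k(0)$. So does every subclass of $\mathcal H_k$ that contains $1,x$ and is closed under $+$, $\cdot$ and $f\mapsto x\uparrow^jf$ for $j\le k$. The class $\mathcal H$ has order type $\varphi_\omega(0)$.*

**(C)** *An initial segment of $\mathcal H$ containing $x$ is closed under $\uparrow^k$ if and only if its order type is a value of $\varphi_k$.*

The statements about $\mathcal H_1$ itself are due to Ehrenfeucht and Weiermann. The well-ordering and the exact order types beyond $\mathcal H_1$ are new. In particular, the Barra–Gerhardy bound is exact, even when arbitrary bases are allowed.

**Method.** The upper bounds in §§5–6 use the key idea of [BM, Theorem 11.1]. One takes a least counterexample in the well-order over all precisions at once, because comparing $g^h$ at one precision amounts to comparing $g$ at a finer one. Estimates uniform in the precision are also central to [We].

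Those papers work inside series fields, which are not readily available for tetration. In §§3–4 we build suitable fields of germs, using the valuation theory of [DMM]. The main obstacle is that towers with different bases might stay close at every height. We show that this forces both bases to be constant, and that such towers still generate an ordered field.

## 2. Towers, orbits and systems

We work with germs at infinity of real sequences. Relations between germs are meant to hold eventually. Germs are *comparable* if $f<g$, $f=g$ or $f>g$. A germ is *infinite* if it tends to $+\infty$. We write $f\prec g$ for $f=o(g)$, and use $\asymp$ and $\sim$ as usual. The symbols $\exp_n$ and $\log_n=\exp_{-n}$ denote iterates.

Infinite germs $f,g$ have *the same level* if $\log_nf-\log_ng\to0$ for some $n$. This holds whenever $\log f\asymp\log g$. Write $f\ll_0g$ if $\log_ng-\log_nf\to+\infty$ for all $n$. This relation depends only on the levels, is preserved by $\exp$ and $\log$, and implies $\log f\prec\log g$. Always $f\ll_0e^f$.

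For integers $a\ge2$ and $n\ge1$, the number $a\uparrow^kn$ is strictly increasing in $a$ and $n$, and weakly increasing in $k$. Put $E_k(n)=2\uparrow^kn$.

**Lemma 1.** *Let $k,n\ge1$ and $y\ge a\ge2$ be integers.*

(a) $(a\uparrow^ky)^3\le E_k(y^3)$.

(b) $E_k^{n-1}(a)\le a\uparrow^{k+1}n$ *and* $(a\uparrow^{k+1}n)^3\le E_k^{n-1}(a^3)\le E_{k+1}(n+a)$.

*Proof.* For $k=1$, (a) follows from $y^{3y}\le2^{y^3}$. Part (a) gives (b) by induction on $n$, using $a^3\le E_{k+1}(a+1)$. Part (b) gives (a) for $k+1$, since $y+a\le y^3$. ∎

For $k\ge1$ let $L_k(y)$ be the least $n$ with $E_{k+1}(n)\ge y$. Then $L_k(E_k(y))=L_k(y)+1$. Since $y^3\le E_k^2(y)$, Lemma 1 gives, uniformly for $a\ge2$ and $n\ge1$,
$$L_k(a\uparrow^{k+1}n)=L_k(a)+n+O(1),\qquad L_k(a\circ n)=L_k(\max(a,n))+O(1),\tag{1}$$
where $\circ$ is any of $+,\cdot,\uparrow^1,\dots,\uparrow^k$. Write $f\ll_kg$ if $L_k(g)-L_k(f)\to+\infty$. For infinite germs this implies $f\ll_{k-1}g$.

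**Towers.** For $k\ge2$, a *$k$-tower* is a pair $(a,d)$ of integer germs with *base* $a\ge2$ and *height* $d>\log_nx$ for some $n$. Its *value* is $a\uparrow^kd$, and its *shifts* are the towers $(a,d+j)$ with $j\in\mathbb Z$. By (1),
$$a,\ d,\ x\ \ll_{k-1}\ a\uparrow^kd.$$
A $(k+1)$-tower $(a,d)$ *unfolds* to the $k$-tower $(a,\,a\uparrow^{k+1}(d-1))$, which has the same value. For 2-towers,
$$\log_n(a\uparrow^2d)\sim(a\uparrow^2(d-n))\log a\qquad(n\ge1).\tag{2}$$
So shifting a 2-tower by one acts on its level as $\exp$ does.

**Orbits.** An *orbit with parameter $\lambda$* is a sequence $(v_n)_{n\ge n_0}$ of infinite germs with $v_{n+1}=e^{v_n}+\lambda$, where $\lambda$ is a germ and $\lambda=O(v_{n_0})$. Two orbits $v,w$ satisfy
$$e^{w_n-v_n}-1=(\lambda_v-\lambda_w+w_{n+1}-v_{n+1})e^{-v_n}.\tag{3}$$
They *shadow* each other if the germ $w_n-v_n$ is bounded for each common index $n$. In that case (3) gives
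$$w_n-v_n=O(e^{-v_n/2}).\tag{4}$$

The orbit of a 2-tower $(a,d)$ is $\log\log(a\uparrow^2(d+n))$, $n\ge0$. Its parameter is $\log\log a$. Two 2-towers are *twins* if their bases $a,b$ are distinct constants and their orbits shadow each other. Their values $T,T'$ then satisfy $T\log a\sim T'\log b$, by (4) with $n=1$. We will not need to decide whether twins exist.

Two $k$-towers are *compatible* if, for any shift of the first and any shift of the second, one of the following holds:

- they are the same pair;
- their values are related by $\ll_{k-2}$ in one direction;
- $k=2$ and they are twins.

**Systems.** A *$k$-system* is a finite set $Q\ni x$ of positive integer germs in which each nonconstant $q\ne x$ has a specified *description* of one of these kinds:

1. $f+g$, $fg$ or $f^g$, with $f,g\in Q$ both smaller than $q$;
2. $f\uparrow^jg$, with $2\le j<k$, $f,g\in Q$, $f\ge2$ and $g$ infinite;
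3. the value of a $k$-tower whose base is in $Q$.

The towers in clause 3 must be pairwise compatible. Their heights need not belong to $Q$. Descriptions refer to smaller elements, so we can argue by induction on them. In particular, every nonconstant element of $Q$ is at least $x$.

## 3. Fields of germs

### 3.1. Tame fields

"Definable" refers to the o-minimal structure $\mathbb R_{\rm an}$ with real parameters, and to its elementary extensions. The restrictions of $\exp$ and $\log$ to compact intervals of their domains are definable. We use cell decomposition and definable choice [vdD].

A *tame field* is a set $F$ of pairwise comparable germs closed under all definable functions $\mathbb R^n\to\mathbb R$. By definable choice, it is an elementary extension of $\mathbb R_{\rm an}$, and a formula holds in $F$ exactly when it holds eventually. Write $F\langle y\rangle$ for the closure of $F\cup\{y\}$ under definable functions. By o-minimality this is tame whenever $y$ is comparable with every element of $F$. We use two cases.

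**(V)** *Suppose $y>0$, and $y\prec f$ or $f\prec y$ for each positive $f\in F$. Then every positive element of $F\langle y\rangle$ is $\asymp fy^q$ for some $f\in F^{>0}$ and $q\in\mathbb Q$.*

This follows from the valuation inequality for $\mathbb R_{\rm an}$ [DMM, §3]: adjoining one element enlarges the value group by rational dimension at most one.

**(D)** *Suppose that for each $\epsilon\in F^{>0}$ some $f\in F$ satisfies $|y-f|<\epsilon$, but no single $f$ works for all $\epsilon$. Then $F\langle y\rangle$ is tame, $y\notin F$, and $F$ is dense in $F\langle y\rangle$.*

To see this, let $f\in F$. Choose $\epsilon$ for which $|y-f|<2\epsilon$ fails, and $f'\in F$ with $|y-f'|<\epsilon$. Then $|f'-f|>\epsilon$, so $y-f$ has the sign of $f'-f$. Thus $F\langle y\rangle$ is tame. Density holds because an $F$-definable function is Lipschitz, with constant in $F$, on an interval around $y$ with endpoints in $F$.

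A tuple is *independent* over $F$ if each entry lies outside the tame field generated by $F$ and the earlier entries. An $F$-definable set containing such a tuple is a neighbourhood of it. For each $p$, an $F$-definable function is $C^p$ near it.

### 3.2. Frames

A finite set $Z$ of infinite germs is *separated* if $\exp_iz$ and $\exp_jz'$ are related by $\ll_0$ whenever $(z,i)\ne(z',j)$ in $Z\times\mathbb Z$. A *frame on $Z$* is a tame field $F\supseteq Z$ such that:

(i) every infinite element of $F$ has the level of $\exp_jz$ for some $z\in Z$ and $j\ge0$;

(ii) $\log f\in F+\sum_{z\in Z}\mathbb Q\log z$ for every $f\in F^{>0}$.

**Lemma 2.** *Let $F$ be a frame on $Z$ and $w\in F$. Either $e^w\in F$ or (V) applies to $e^w$. In both cases $F\langle e^w\rangle$ is a frame on $Z$. Any tame field in which $F$ is dense is also a frame on $Z$.*

*Proof.* Consider a sum $w'+\sum q_z\log z$ with $w'\in F$ and $q_z\in\mathbb Q$. By (i) and separation, its nonzero summands are linearly ordered by $\prec$. So either it is bounded and all $q_z$ vanish, or it tends to $\pm\infty$ and is asymptotic to one summand.

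By (ii), $w-\log f$ is such a sum for every $f\in F^{>0}$. If it is bounded for some $f$, then $e^w=fe^{w'}\in F$. Otherwise (V) applies. Then the logarithm of each positive element of $F\langle e^w\rangle$ is such a sum plus a bounded element of $F\langle e^w\rangle$. This gives (i) and (ii).

In a dense extension every positive element is asymptotic to an element of $F$, which proves the last claim. ∎

### 3.3. Adjoining twins

Fix the following data.

- A separated set $Z_0\cup Z_1$ with $Z_1\neq\emptyset$, and a frame $F_0$ on $Z_0$. Each element of $Z_0$ is $\ll_1$ each element of $Z_1$. Any element of $Z_1$ is bounded by an iterated exponential of any other.
- For each $z\in Z_1$, an orbit $u^z$ with $u^z_0=z$ and parameter $\mu_z\in F_0$.
- Orbits $y^1,\dots,y^r$, indexed from $0$, where $y^i$ has parameter $\lambda_i$ and shadows $u^{z(i)}$. Both $\lambda_i$ and $\mu_{z(i)}$ are real. The numbers $c_i=\mu_{z(i)}-\lambda_i$ are nonzero, and the pairs $(z(i),c_i)$ are distinct.

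Adjoining $Z_1$ to $F_0$ in increasing order gives, by (V), a frame on $Z_0\cup Z_1$. Call a frame *basic* if it arises from this one by adjoining finitely many exponentials in succession. The union $K$ of the basic frames is a frame closed under $\exp$. Each $u^z$ is cofinal in $K$, while (V) shows that each basic frame is bounded in $K$.

Put $y=(y^1_0,\dots,y^r_0)$ and $M=K\langle y\rangle$, and consider the condition

$(*)$ $M$ is tame, $K$ is dense in $M$, and $y$ is independent over $K$.

Under $(*)$, $M$ is a frame. It is closed under $\exp$, since $e^g=e^fe^{g-f}$ with $f\in K$ close to $g$.

**Lemma 3.** *Assume $(*)$. Let $w$ be an orbit in $M$, with parameter $\lambda$, that shadows $u^z$. Then $c=\mu_z-\lambda$ is $0$ or equals some $c_i$ with $z(i)=z$.*

*Proof.* Write $u=u^z$, let $w$ start at index $n_0\ge 0$, and put $p=r+2$. The elements $w_{n_0}$ and $c$ are values at $y$ of $K$-definable functions. By $(*)$, these functions are $C^p$ on a box centred at $y$ with radius in $K^{>0}$. Choose a basic frame $F$ containing this radius and their parameters. Fix any $n>n_0$ with $u_n>F$.

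*Step 1: independent small quantities.* For $z'\in Z_1$, let $m(z')$ be least with $u^{z'}_{m(z')}\ge u_n$. Then $m(z)=n$, and
$$u_n\ll_0u^{z'}_{m(z')}\ll_0u_{n+1}\qquad(z'\ne z).$$
Let $F'$ arise from $F$ by adjoining all $\exp(u^{z'}_j)$ with $j<m(z')$. By Lemma 2, $\log f\prec u_n$ for every positive $f\in F'$. Put
$$s_{z'}=\exp(-u^{z'}_{m(z')}),\qquad s=(s_{z'})_{z'\in Z_1},\qquad t=\exp(-u_{n+1}).$$
These are smaller than all positive elements of $F'$. Adjoin them in decreasing order and use (V). This shows that $(s,t)$ is independent over $F'$, and that every positive element of $F'\langle s,t\rangle$ exceeds a power of $t$.

*Step 2: smooth dependence.* Let
$$\zeta_i=\exp\big(y^i_m-u^{z(i)}_m\big)-1,\qquad m=m(z(i)).$$
By (3), $\zeta_i=O(s_{z(i)})$. Call an element *regular* if it equals $\phi(\zeta)$ for an $F'$-definable function $\phi$ that is $C^p$ near $0$. In that case $|\phi(\zeta)-\phi(0)|$ is smaller than every positive element of $F'$. Hence regularity is preserved by any $F'$-definable function that is $C^p$ on a box, with positive radius in $F'$, centred at its regular arguments.

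Each $y^i_{m(z(i))}$ is regular. Running (3) backwards shows that each $y^i_0$ is regular. Therefore $w_{n_0}$ and $c$ are regular. For $j<n$ we have
$$w_{j+1}=e^{u_j}e^{w_j-u_j}+\mu_z-c,$$
with $e^{u_j}\in F'$ and $w_j-u_j$ bounded. So $w_n$ is regular too. We may thus write
$$e^{w_n-u_n}-1=g(\zeta),\qquad c=h(\zeta),$$
where $g,h$ are $F'$-definable and $C^p$ near $0$.

*Step 3: an exact identity.* In variables $\sigma=(\sigma_{z'})$ and $\tau$, define
$$\Theta_i(\sigma,\tau)=\begin{cases}\sigma_z\,(c_i+\log(1+c_i\tau))&\text{if }z(i)=z,\\ \sigma_{z(i)}\,c_i&\text{otherwise.}\end{cases}$$
By (3) and (4), the equations
$$\zeta=\Theta(s,t),\qquad g(\zeta)=s_z\,(c+\log(1+ct))$$
hold with errors that are $O(t^N)$ for every $N$. Consider
$$\Psi=g(\Theta)-\sigma_z\big(h(\Theta)+\log(1+h(\Theta)\tau)\big),$$
which is $F'$-definable and $C^p$ near the origin. Since $g$ and $h$ have Lipschitz constants in $F'$ near $0$, we get $\Psi(s,t)=O(t^N)$ for every $N$. By Step 1, $\Psi(s,t)=0$.

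By independence, $\Psi$ vanishes near $(s,t)$. Its partial derivatives of order at most $p$ therefore vanish there. Their values at the origin lie in $F'$, so by continuity these vanish as well.

The equations $\partial_\tau^j\partial_{\sigma_z}\Psi(0,0)=0$ read
$$\sum_{z(i)=z}\partial_ig(0)\,c_i^{\,j}=h(0)^j\qquad(1\le j\le r+1).$$
Combining them with the coefficients of $P(X)=X\prod_{z(i)=z}(X-c_i)$ gives $P(h(0))=0$. Also $|c-h(0)|<1/u_n$. Since $n$ can be arbitrarily large and $u$ is cofinal in $M$, the element $c$ is a root of $P$. ∎

**Lemma 4.** *Condition $(*)$ holds. Moreover, if two cofinal orbits in $M$ shadow each other and have different parameters, then both parameters are real.*

*Proof.* We prove $(*)$ by induction on $r$. Replace $y^i_m$ by $u^{z(i)}_m$ and run (3) backwards. Each step is a contraction. By (4), this approximates $y^i_0$ within $O(\exp(-u^{z(i)}_m/2))$ by an element of the tame field generated by the $u^{z(i)}_j$.

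Let $M'=K\langle y^1_0,\dots,y^{r-1}_0\rangle$. Suppose some $w_0\in M'$ were within every positive element of $M'$ of $y^r_0$. The orbit of $w_0$ with parameter $\lambda_r$ lies in $M'$. By the mean value theorem, each $w_n$ is again within every positive element of $M'$ of $y^r_n$. So $w$ shadows $u^{z(r)}$, contradicting Lemma 3 for $M'$. Thus (D) applies and gives $(*)$.

Now let $v,w$ be orbits as in the statement, starting at a common index. Choose a basic frame $F$ such that $F\langle y\rangle$ contains their first terms and their parameters. Let $N$ arise from $F$ by adjoining all $\exp(u^z_j)$. The approximations above and (D) show that $N$ is dense in $N\langle y\rangle$, which is therefore a frame.

Adjoin to this frame the elements $e^{v_j}$ for $j<n$. The resulting frame contains $v_n$. It also contains $w_n$, because $e^{w_j}=e^{v_j}e^{w_j-v_j}$. For large $n$, (3), (4) and cofinality give
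$$\frac{w_n-v_n}{\lambda_v-\lambda_w}\sim e^{-v_n}.$$
By Lemma 2 there are $f\in F^{>0}$ and finitely many nonzero rationals $q_{z,j},q_j$ with
$$v_n=\log f+\sum_{z,j}q_{z,j}u^z_j+\sum_{j<n}q_jv_j+O(1).$$
Once $v_n>F$, this forces $v_n\asymp u^z_j$ for some $z,j$. By separation, $z$ and $j-n$ do not depend on $n$. Taking logarithms shows that $v_{n-1}-u^z_{j-1}$ is bounded.

So, after reindexing, tails of $v$ and $w$ shadow $u^z$. By Lemma 3, both $\mu_z-\lambda_v$ and $\mu_z-\lambda_w$ are real. One is nonzero, so $z=z(i)$ for some $i$. Hence $\mu_z$ is real too. ∎

**Proposition 5.** *For every 2-system $Q$ there is a tame field $M$, closed under $\exp$, such that:*

(a) *$\log\log q\in M$ for all $q\in Q$ with $q\ge2$; in particular $Q\subseteq M$;*

(b) *every infinite element of $M$ lies between $\log_3T$ and $\exp_nT$, for some $n$ and some infinite $T\in Q$;*

(c) *two cofinal orbits in $M$ that shadow each other and have different parameters have real parameters.*

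*Proof.* Put two towers of $Q$ in the same family if some of their shifts have values of the same level. In each family choose a representative of lowest level. By compatibility and (2), every member is a nonnegative shift of the representative or of a twin of it. Distinct twins of one representative that arise in this way are twins of each other, so they have distinct bases.

Let $Z$ consist of $\log\log x$ and the germs $\log\log T$, where $T$ is the value of a representative. This set is separated. Split it into consecutive blocks, putting two elements together if each is bounded by an iterated exponential of the other. The first block is $\{\log\log x\}$.

In a tame field closed under $\exp$, the property "$\log\log f$ is in the field" passes from integer germs $f,g\ge2$ to $f+1$, $f+g$, $fg$ and $f^g$. For powers, use $\log\log f^g=\log g+\log\log f$. In the other cases only logarithms of elements $\asymp1$ are needed.

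Start with $F_0=\mathbb R$ and apply Lemma 4 to each block in turn. For the first block use the parameter $0$ and $r=0$. For later blocks use the orbits of the representatives and of their twins. The parameters lie in the field already built: a base is $\ll_1$ the value of its tower, so its description involves only earlier blocks.

The last field satisfies (a). Property (b) follows from (i), and (c) from Lemma 4. ∎

## 4. The well-ordering

An additive group $D\ni1$ of integer germs is *admissible* if each nonconstant $d\in D$ satisfies $d>\log_nx$ or $-d>\log_nx$ for some $n$. By Proposition 5, a 2-system is linearly ordered and generates, together with $1$, an admissible group.

**Lemma 6.** *Let $k\ge2$, and assume every $k$-system has the same underlying set as some 2-system. Let $Q$ be a $k$-system and $D$ an admissible group containing the heights of its $k$-towers. Then any two $k$-towers with bases in $Q$ and heights in $D$ are compatible.*

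*Proof.* Let the towers be $(a,d)$ and $(b,e)$ with $a\le b$, and use induction on $b$ in the finite chain $Q$. Since $D$ is closed under shifts, it suffices to check the three alternatives for the towers themselves.

If $a=b$ and $d<e$, then $a\uparrow^ke\ge E_{k-1}(a\uparrow^kd)\gg_{k-2}a\uparrow^kd$. This settles the case $a=b$.

Suppose $a<b$. We may assume $\delta=d-e\ge0$, because for $d=e$ we will obtain $a\uparrow^ke\ll_{k-2}b\uparrow^ke$, which also covers $d<e$. Put
$$A_m=a\uparrow^k(\delta+m),\qquad B_m=b\uparrow^km\qquad(m\ge1).$$
Strict monotonicity and Lemma 1(a) give two pointwise implications:

(I) if $A_m\le B_m$, then $B_{m+1}-A_{m+1}>B_m-A_m$;

(II) if $A_m\ge B_m^3$, then $A_{m+1}\ge B_{m+1}^3$.

We claim that if the hypothesis of (I) holds eventually for some fixed $m$, then $A_e\ll_{k-2}B_e$. Likewise, the hypothesis of (II) gives $B_e\ll_{k-2}A_e$. For $k\ge3$ both claims follow from (1), which gives
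$$L_{k-2}(B_e)-L_{k-2}(A_e)=B_{e-1}-A_{e-1}+L_{k-2}(b)-L_{k-2}(a)+O(1).$$
For $k=2$, formula (2) gives
$$\frac{\log_nB_e}{\log_nA_e}\sim\frac{B_{e-n}\log b}{A_{e-n}\log a}.$$
In case (II) this tends to $0$. In case (I) it is at least $(b/a)^{B_{e-n-1}}$, which tends to infinity because $(b/a)^b\ge2$. This proves the claims. Case (I) applies when $\delta=0$.

Let $Q'$ consist of $x$, the elements $\le b$ of $Q$, and the value of $(a,\delta)$ if $\delta$ is infinite. Its $k$-towers have bases smaller than $b$, so by induction $Q'$ is a $k$-system. Any finitely many $A_m,B_m$ lie in a larger $k$-system, obtained by applying $\uparrow^{k-1}$ finitely often. Hence $A_m$, $B_m$ and $B_m^3$ are comparable for each fixed $m$. The remaining case is
$$B_m<A_m<B_m^3\qquad\text{for every fixed }m\ge1.\tag{5}$$

*Case $k=2$.* If $b$ is constant, so are $a$ and $\delta$. Then (5) is an inequality between integers for every $m$, and the towers are twins.

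If $b$ is infinite, apply Proposition 5 to $Q'$. The orbits $\log\log A_m$ and $\log\log B_m$ lie in $M$ and shadow each other by (5). They are cofinal by (b), since all elements of $Q'$ are below $b^3$. Their parameters differ, and $\log\log b$ is not real. This contradicts (c).

*Case $k\ge3$.* We show pointwise that (5) cannot hold for both $m=2$ and $m=3$. Suppose it does. Lemma 1(b) and $A_3<B_3^3$ give $A_2<B_2+b$. Since $B_2\ge b^b\ge b^3\ge27$, we have $(b/a)^{B_2}\ge2^{b^2}\ge a^b$. Therefore
$$B_2^3\le a^{A_2}\le b^{B_2}.$$
By unfolding, $A_2=a\uparrow^2i$ and $B_2=b\uparrow^2j$ for some $i,j$. Monotonicity and Lemma 1(a) now give
$$(b\uparrow^2(j+n))^3\le a\uparrow^2(i+1+n)\le b\uparrow^2(j+n+1)\qquad(n\ge0).$$
The number $A_3$ is one of the middle terms, and $B_3=b\uparrow^2j'$ for some $j'$. Hence $A_3\ge B_3^3$ or $A_3\le B_3$, a contradiction. ∎

**Lemma 7.** *For $k\ge2$, every $(k+1)$-system $Q$ becomes a $k$-system when its $(k+1)$-towers are unfolded and each description $f\uparrow^kg$ is read as the $k$-tower $(f,g)$.*

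*Proof.* Use induction on $k$, so that the assumption of Lemma 6 holds for $k$. Call the towers $(f,g)$ *inner*, and use a second induction on their number.

Shifting a $k$-tower changes $L_{k-1}$ of its value by $O(1)$. So two $k$-towers whose values are related by $\ll_{k-1}$ are compatible. Every tower is compatible with itself, as in the case $a=b$ above. Hence the unfolded towers are pairwise compatible. This settles the case with no inner towers.

Otherwise let $T$ be maximal, in the partial order of germs, among the values of inner towers. Let $Q_0$ consist of those $q\in Q$ for which $q\ge T$ fails. By maximality, $Q_0$ contains the base and height of every inner tower. Let $Q_1$ arise from $Q_0$ by adding the value of $(a,d-1)$ for each $(k+1)$-tower $(a,d)$ of $Q$ with $a\in Q_0$.

Both $Q_0$ and $Q_1$ are $(k+1)$-systems with fewer inner towers, so both become $k$-systems. The group $D$ generated by $Q_1\cup\{1\}$ is therefore admissible. It contains the height of each $k$-tower of $Q$ whose base is in $Q_0$. By Lemma 6 applied to $Q_0$, all these towers are pairwise compatible.

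In particular, the inner towers have comparable values, all at most $T$. Any remaining tower comes from a $(k+1)$-tower with base at least $T$. Its value is $\gg_kT$, so it is compatible with every inner tower. ∎

**Proof of (A).** In a term for an element of $\mathcal H$, remove the trivial operations $1\cdot f$, $f\uparrow^j1$ and $1\uparrow^jg$. For $j\ge2$, expand constant heights by the recursion defining $\uparrow^j$. This shows that every finite subset of $\mathcal H$ lies, for large $k$, in a $k$-system $Q\subseteq\mathcal H$ using only clauses 1 and 2. By Lemma 7, $Q$ becomes a 2-system. By Proposition 5, $\mathcal H$ is linearly ordered.

The class $\mathcal H_k$ is also generated from $1,x$ by $+$, $\cdot$ and $\max(f,2)\uparrow^jg$ for $j\le k$. These finitely many operations are monotone, and each value is at least as large as both arguments. As in [Eh], Kruskal's theorem [Kr] then excludes infinite descending sequences in $\mathcal H_k$.

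By (1), each $f\in\mathcal H_k$ has $L_k(f)\le L_k(x)+O(1)$, so $f<E_{k+1}(x)$. Conversely, a description $f\uparrow^jg$ with $j>k$ has value at least $E_{k+1}(x)$. So every element below $E_{k+1}(x)$ is in $\mathcal H_k$. Thus $\mathcal H$ is a union of well-ordered initial segments. ∎

An *atom* is an infinite element of $\mathcal H$ that is not $f+g$, $fg$ or $f^g$ for smaller $f,g\in\mathcal H$. Every atom other than $x$ has a description as in clause 2.

**Corollary 8.** (a) *Each level contains only finitely many atoms.*

(b) *If $f,g\in\mathcal H$ and $f/g$ is infinite, then $\log_3T<f/g<\exp_nT$ for some $n$ and some infinite $T\in\mathcal H$.*

*Proof.* Fix a description of each atom other than $x$. Two such atoms $T<T'$ of the same level lie in a system with these descriptions, so they unfold to twins. Their bases $a,a'$ are distinct constants with $T\log a\sim T'\log a'$. Hence $a>a'$. An infinite increasing sequence of such atoms is therefore impossible, which proves (a). Part (b) is Proposition 5(b). ∎

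## 5. Counting at all precisions

Write $|X|$ for order type. Call an ordinal *closed* if it has the form $\omega^{\omega^\gamma}$. Epsilon numbers are closed, and so is $\kappa^\omega$ for infinite $\kappa$. We use three facts.

**(C1)** *If $\Phi$ is closed and $X,Y$ are well ordered of type $<\Phi$, then $X\cup Y$ (inside a linear order) and any weakly increasing image of a subset of $X\times Y$ in a linear order have type $<\Phi$.*

These are the natural sum and product bounds of [JP]; see [BM, Fact 4.1].

**(C2)** *Let $\kappa\ge\omega$, and split a well-order $X$ into consecutive intervals indexed by $\delta$. Suppose that $|B\cup C|\le\max(|B|,\kappa)^\omega$ for each interval $C$, where $B$ is the part of $X$ below $C$. Then $|X|\le\kappa^{\omega^\delta}$.*

This follows by induction on $\delta$.

**(C3)** *Let $A$ be a well-ordered set of positive elements of an ordered abelian group. If $|A|\le\kappa$ with $\kappa\ge\omega$, and the archimedean classes of $A$ have type $\le\beta$, then its finite sums have type $\le\kappa^{\omega^\beta}$.*

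This is a weak form of [BM, Theorem 4.5]. It follows from (C1) and (C2): below a given element of an archimedean class, a sum has boundedly many summands from that class.

Let $R$ be a nonprincipal ultrapower of $(\mathbb R,\exp)$ over $\mathbb N$. Every tame field embeds in $R$, preserving $\prec$ and $\asymp$. We regard $\mathcal H$ as a subset of $R$, and Corollary 8 remains valid.

Let $O$ be a proper convex subring of $R$, with maximal ideal $\mathfrak o$ and group of positive units $O^\times$. Define
$$O^+=\{y:|y|\le e^z\text{ for some }z\in O\},\qquad \beta(O)=\sup_{f\in\mathcal H}\big|(\mathcal H\cap fO^\times)/\!\asymp\big|.$$
Then $O^+$ is a convex subring and $\log(O^+)^\times=O$.

**Proposition 9.** *Let $\varepsilon$ be an epsilon number with $\beta(O)<\varepsilon$. Then $|\mathcal H\cap O|<\varepsilon$. If the atoms in $O^+$ also have type $<\varepsilon$, then $\beta(O^+)<\varepsilon$.*

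The proof needs a lemma. For $X\subseteq\mathcal H$ and $m\in R^{>0}$, let $\|X\|_m$ be the order type of $\log X$ modulo $m\mathfrak o$. Fix a convex additive subgroup $I$ with $\log O^\times\subseteq I\subseteq O$. There are two kinds of *windows* in $\mathcal H$.

- A *wide window* is a class of the relation $\log(f/g)\in I$. Its precision is $m=1$.
- A *fine window* of precision $m$, where $0<m\in\mathfrak o$, is a class of the relation $\log(f/g)\in mO$.

The *size* of a subset $X$ of a window of precision $m$ is $\|X\|_m$. Let $W_1$ be the wide window containing $1$. An element of $\mathcal H$ is *irreducible* if it is not a sum of two elements of $\mathcal H$. Every element is a finite sum of irreducibles.

**Lemma 10.** *Let $\Phi$ be closed. Suppose that $W_1$ has size $<\Phi$, and that a wide window has size $<\Phi$ whenever its set of irreducibles does. Then every window has size $<\Phi$.*

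*Proof.* Among the counterexamples of all precisions, choose a window $W$ whose minimum $q$ is least. Let $m$ be its precision. Put $J=I$ if $W$ is wide and $J=mO$ if $W$ is fine. In both cases $J\subseteq mO$.

Distinct elements of $\mathcal H$ differ by at least $1$. Hence $|\mathcal H\cap O|=\|\mathcal H\cap O\|_1<\Phi$, and a fine window meeting $O$ is a singleton. So $q$ is infinite and $\log q\notin J$.

Let $W^*$ consist of the elements of $W$ of the following three kinds. We show that it has size $<\Phi$.

*Atoms.* All elements of $W$ have the same level, so $W$ contains finitely many atoms.

*Products $gh$ with $\log g,\log h\notin J$.* Both factors are smaller than $q$. Any subset of $\mathcal H^2$ has finitely many minimal elements. So it suffices to treat the pairs lying coordinatewise above one such pair $(g_0,h_0)$.

The nonnegative elements $\log(g/g_0)$ and $\log(h/h_0)$ have their sum in $J$, so both lie in $J$. Thus $g$ and $h$ range over two windows of precision $m$ with minima below $q$. Minimality and (C1) give size $<\Phi$.

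*Powers $g^h$ with $g,h\ge2$.* Since $g^h$ is infinite, $g^2,h^2\le g^h$. As $\log q\notin J$, this gives $g,h<q$. Again restrict to the pairs above one such pair $(g_0,h_0)$. Then
$$(h-h_0)\log g+h_0\log(g/g_0)\in J,$$
and both summands are nonnegative. Since $h_0\log g_0\notin J$, we get $h\le2h_0$ and $\log g\le2\log g_0$. Put $m_1=m/h_0$ and $m_2=m/(h_0\log g_0)$. Then
$$\log(g/g_0)\in m_1O,\qquad\log(h/h_0)\in m_2O.$$

If $m_1\in\mathfrak o$, then $g$ and $h$ range over fine windows of precisions $m_1$ and $m_2$, with minima below $q$. On our range of pairs, $h\log g$ modulo $m\mathfrak o$ is a weakly increasing function of $\log g$ modulo $m_1\mathfrak o$ and $\log h$ modulo $m_2\mathfrak o$. So (C1) applies.

If $m_1\notin\mathfrak o$, then $W$ is wide, $h\in\mathcal H\cap O$, and $g$ lies in the wide window of $g_0$. Now $h\log g$ modulo $\mathfrak o$ is a weakly increasing function of $h$ and of $\log g$ modulo $\mathfrak o$. Again (C1) applies.

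Thus $W^*$ has size $<\Phi$.

*Suppose $W$ is wide.* Write an irreducible $f\in W$ as $pf'$, with $p\in W_1$ and $f'\in\mathcal H$ least possible. Then $f'\in W$, and $f'$ is not a sum. By minimality it is not a product of smaller elements with a factor in $W_1$. Hence $f'\in W^*$. By (C1), the irreducibles of $W$ have size $<\Phi$. By hypothesis so does $W$, a contradiction.

*Suppose $W$ is fine.* Put $\rho=mq$. Then $W=\mathcal H\cap(q+\rho O)$, and its size is its order type modulo $\rho\mathfrak o$. Write $f\in W$ as $f'+p$, with $p\in(\mathcal H\cup\{0\})\cap\rho O$ and $f'\in W$ least possible.

The elements $p\notin\rho\mathfrak o$ lie in $\rho O^\times$ and are smaller than $q$. They therefore lie in one wide window with minimum below $q$. For these elements, congruence modulo $\rho\mathfrak o$ is congruence of logarithms modulo $\mathfrak o$. So the possible $p$ have type $<\Phi$ modulo $\rho\mathfrak o$.

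Either $f'\in W^*$, or $f'=g+h$ with $g,h\notin\rho O$. In the second case $g,h<q$. Above one such pair $(g_0,h_0)$, we have $g-g_0,\ h-h_0\in\rho O$. So $g$ and $h$ range over fine windows of precisions $\rho/g_0$ and $\rho/h_0$, with minima below $q$. These have type $<\Phi$ modulo $\rho\mathfrak o$. By (C1), $W$ has size $<\Phi$, a contradiction. ∎

**Proof of Proposition 9.** Put $\beta=\beta(O)$.

*Step 1: $|\mathcal H\cap O|\le\omega^{\omega^\beta}$.* Split $\mathcal H\cap O$ into archimedean classes. The first has type $\omega$. Let $C$ be a later class and $B$ the part below it. An irreducible in $C$ is one of finitely many atoms, or a product or power of two elements of $B$. So these irreducibles have type $<|B|^\omega$.

Below a fixed element of $C$, each element is a sum of boundedly many such irreducibles and at most one element of $B$. By (C1), $|B\cup C|\le|B|^\omega$. Now apply (C2).

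*Step 2: every archimedean class $C$ of $\mathcal H$ has $\|C\|_1<\Phi_1$, where $\Phi_1=\omega^{\omega^{\beta\omega}}<\varepsilon$.* Apply Lemma 10 with $I=\log O^\times$ and $\Phi=\Phi_1$. Here $W_1=\mathcal H\cap O$, so Step 1 gives the first hypothesis.

For the second, map a wide window $W\ni q$ to $O/\mathfrak o$ by $f\mapsto f/q+\mathfrak o$. The image has type $\|W\|_1$. Each of its elements is a sum of images of irreducibles of $W$, because summands below $W$ map to zero. Now use (C3) and the fact that $\kappa<\Phi_1$ implies $\kappa^{\omega^\beta}<\Phi_1$.

*Step 3: $X=\mathcal H\cap O^+$ satisfies $\|X\|_1<\varepsilon$.* Split $X$ into intervals: first the constants, then the classes of the relation $\log f\asymp\log g$. By induction on $f$, each infinite $f\in X$ satisfies $\log f\asymp h\log t$, where $h\in\mathcal H\cap O$ and $t$ is $2$ or an atom in $O^+$. Here we use that $g^h\in O^+$ and $g\ge2$ imply $h\in O$. By (C1), the intervals have some order type $\delta<\varepsilon$.

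Let $C$ be an interval of infinite elements, $B$ the part below it, and $\mu=\max(\|B\|_1,\Phi_1)$. Let $A$ consist of the finitely many atoms in $C$ and the powers $g^h\in C$ with $h$ infinite. For these powers $g\in B$ and $h\in O$, so $\|A\|_1<\mu^\omega$.

By induction, every element of $B\cup C$ is $\asymp$ a finite product of elements of $B\cup A$, since a sum is $\asymp$ its larger summand. Below a fixed element of $C$, boundedly many factors from $A$ and one from $B$ suffice. So the archimedean classes below that element have type $<\mu^\omega$.

By Step 2, each class contributes less than $\Phi_1$ to $\|\cdot\|_1$. Thus $\|B\cup C\|_1\le\mu^\omega$. Applying (C2) to $\log X$ modulo $\mathfrak o$ gives $\|X\|_1\le\Phi_1^{\omega^\delta}<\varepsilon$.

*Step 4.* Choose a closed $\Phi_2<\varepsilon$ above $\Phi_1$ and $\|X\|_1$. Apply Lemma 10 with $I=O$ and $\Phi=\Phi_2$. Now $W_1=X$. The second hypothesis follows from Step 2, because the least element of each archimedean class is irreducible. The wide windows are the sets $\mathcal H\cap f(O^+)^\times$, so $\beta(O^+)\le\Phi_2$. ∎

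## 6. The order types

**Lemma 11.** *Let $\mathcal G\subseteq\mathcal H$ contain $1,x$ and be closed under $+$, $\cdot$ and $f\mapsto x\uparrow^jf$ for $j\le k$. Then $\gamma=|\mathcal G|$ is a value of $\varphi_k$.*

*Proof.* The sums $\sum n_ix^{f_i}$, with decreasing $f_i\in\mathcal G$ and positive integers $n_i$, are ordered like Cantor normal forms. So $\omega^\gamma\le\gamma$, which proves the case $k=1$.

Let $k>1$. For $f\in\mathcal G$, put
$$\mathcal G_f=\{g\in\mathcal G: L_{k-1}(g)\le L_{k-1}(x\uparrow^k(xf))+O(1)\}.$$
By (1), these are proper initial segments of $\mathcal G$ that increase strictly with $f$ and satisfy the hypothesis for $k-1$. Hence $\varphi_{k-1}(\alpha)<\gamma$ for all $\alpha<\gamma$. Since $\gamma$ is a limit, continuity gives $\varphi_{k-1}(\gamma)=\gamma$. ∎

A *$k$-cut* is a nonempty initial segment of $\mathcal H$ closed under $E_k$. By (1), it is closed under $+,\cdot,\uparrow^1,\dots,\uparrow^k$. A *$k$-class* is a class of the relation $L_k(f)-L_k(g)=O(1)$. The constants form the first $k$-cut. Each successor $k$-cut adds one $k$-class, and unions of $k$-cuts are $k$-cuts.

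**Proposition 12.** *If $B\subset B'$ are consecutive $k$-cuts, then $|B'|$ is the least value $\kappa$ of $\varphi_k$ above $|B|$.*

*Proof.* Lemma 11 gives $|B'|\ge\kappa$. Let $T=\min(B'\setminus B)$. Let $G$ consist of $1$, $x$ and all elements $f\uparrow^jg\in B'$ with $j>k$, $f\ge2$ and $g$ infinite. By (1), such $f,g$ lie in $B$. Only finitely many $j$ occur, since $B'$ lies in some $\mathcal H_N$. So $|G|<\kappa$ by (C1).

*Case $k=1$.* Let $O_B$ be the convex subring generated by $B$. We use induction on the cut, proving also that $\beta(O_B)\le|B|$. For the constants, $\beta(O_B)=1$.

For a chain of convex subrings we have
$$\beta\Big(\bigcup_iO_i\Big)\le\sup_i\beta(O_i).\tag{6}$$
Indeed, if $q$ is the minimum of $\mathcal H\cap f(\bigcup_iO_i)^\times$, then this set is the union of its initial segments $\mathcal H\cap qO_i^\times$. This handles limit cuts.

Now assume $\beta(O_B)\le|B|$. Let $O_0\supseteq O_B$ be the convex subring generated by $\log_4T$, and put $O_{n+1}=O_n^+$. Then $\bigcup_nO_n=O_{B'}$.

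Suppose $f,g\in\mathcal H$ and $f/g\in O_0$ is infinite. Corollary 8(b) gives $T'\in\mathcal H$ with $\log_3T'<f/g<\exp_nT'$. Since $f/g<\log_3T$, we have $T'\in B$, and so $f/g\in O_B$. It follows that $\beta(O_0)=\beta(O_B)<\kappa$.

All atoms of $B'$ lie in $G$. Proposition 9 therefore gives $\beta(O_n)<\kappa$ and $|\mathcal H\cap O_n|<\kappa$ for every $n$. Thus $|B'|=\kappa$, and (6) gives $\beta(O_{B'})\le|B'|$.

*Case $k>1$.* By induction on $k$, the constants together with the next $\delta$ many $(k-1)$-classes have type at most $\varphi_{k-1}(\delta)$. By (1) and induction on descriptions, every $f\in B'$ satisfies
$$L_{k-1}(f)=L_{k-1}(t)+h+O(1)\qquad\text{for some }t\in G,\ h\in\mathcal H.\tag{7}$$

Put $T_0=T$ and $T_{n+1}=E_k(T_n)$. This sequence is cofinal in $B'$. Let $\gamma_n$ be the order type of $\mathcal H$ below $T_n$. Then $\gamma_0=|B|<\kappa$.

Suppose $\gamma_n<\kappa$. If $f<T_{n+1}$, then $L_{k-1}(f)\le T_n$, so $h\le T_n+O(1)$ in (7). Thus $h$ ranges over a set of type at most $\gamma_n+\omega$. The $(k-1)$-class of $f$ is a weakly increasing function of $(t,h)$. By (C1), the $(k-1)$-classes with an element below $T_{n+1}$ have some type $\delta<\kappa$. Hence
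$$\gamma_{n+1}\le\varphi_{k-1}(\delta)<\varphi_{k-1}(\kappa)=\kappa.$$
Therefore $|B'|=\sup_n\gamma_n\le\kappa$. ∎

**Proof of (B) and (C).** The class $\mathcal H_k$ is the $k$-cut following the constants, so $|\mathcal H_k|=\varphi_k(0)$. Lemma 11 gives the matching lower bound for the subclasses in (B). Since the $\mathcal H_k$ are initial segments, $|\mathcal H|=\sup_k\varphi_k(0)=\varphi_\omega(0)$.

By Proposition 12 and continuity of $\varphi_k$, the order types of the $k$-cuts containing $x$ are exactly the values of $\varphi_k$ up to $\varphi_\omega(0)$. An initial segment is determined by its order type, so (C) follows. ∎
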